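# A short proof of the brochette percolation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duminil-Copin, Hilário, Kozma and Sidoravicius proved that slightly reinforcing a sparse random set of columns of $\mathbb Z^2$ strictly lowers the critical point of bond percolation. We give a short proof that uses only textbook facts. The main observation is that reinforcing a fresh, independent set of columns asymptotically squares the probability that a rectangle is not crossed, however weak and sparse the reinforcement is.

## 1. Introduction

For $\Lambda\subset\mathbb Z$, let $F(\Lambda)$ be the set of vertical edges of $\mathbb Z^2$ contained in $\Lambda\times\mathbb Z$. Under $P^\Lambda_{p,q}$, edges are open independently, with probability $p$ in $F(\Lambda)$ and $q$ elsewhere. Under $\nu_\rho$, each integer belongs to $\Lambda$ independently with probability $\rho$. Recall that homogeneous bond percolation on $\mathbb Z^2$ has $p_c=1/2$ [K80].

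**Theorem** ([DHKS]). *For every $\varepsilon\in(0,1/2]$ and $\rho\in(0,1]$ there is $\delta>0$ such that, for $\nu_\rho$-almost every $\Lambda$,*
$$P^\Lambda_{1/2+\varepsilon,\,1/2-\delta}(0\leftrightarrow\infty)>0 .$$

### Previous proofs

The proof in [DHKS] has four ingredients:

1. an Aizenman–Grimmett inequality whose cost is polynomial in the largest gap of $\Lambda$, proved by a multi-arm construction;
2. a polynomial bound on the correlation length, obtained from Kesten's scaling relation [K87], the five-arm estimate and Reimer's inequality;
3. a comparison of a block process with an independent one, using [LSS] and a further domination lemma;
4. the theorem of Kesten, Sidoravicius and Vares on oriented percolation in a random environment, which is the subject of the 49-page paper [KSV].

Hilário, Sá, Sanchis and Teixeira [HSST2] gave a simpler multiscale proof of ingredient 4. Castro, Sanchis and Silva [CSS] extended the theorem to slabs and to gaps with a sufficiently light polynomial tail. They prove versions of ingredients 1–3 and replace 4 by a multiscale scheme adapted from [HSST1]. Borel, Sá, Sanchis and Silva [BSSS] recently treated a sparser reinforcement, using the crossing estimates of [DHKS], together with [LSS] and Hoffman's theorem on stretched lattices [H].

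### What is new

The contribution of this paper is a proof of the full theorem that uses none of ingredients 1–4. It has two steps.

In Section 3 we show that, at $q=1/2$, crossing probabilities averaged over $\Lambda$ tend to one. Earlier proofs fix $\Lambda$ and must overcome its largest gap in a box, which is why they need quantitative estimates. We add the columns in independent rounds instead. The edges that are pivotal before a round are independent of the new columns, so most of them lie within a *bounded* distance of one. A bounded local modification then suffices, and no near-critical theory is needed. To our knowledge this argument is new.

In Section 4 we show that one sufficiently large averaged crossing probability implies percolation. The proof is an induction on a single number, carried out in the original lattice. It needs no auxiliary model, no domination theorem and no recursive classification of environments.

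Several ideas are borrowed. The plan of working at $q=1/2$ and concluding by continuity is from [DHKS]. Lemma 1 uses Menshikov's decomposition at pivotal edges ([M]; see [G, §5.2]) to find many pivotal edges, as Kesten did by other means in [K80]. Lemma 2 is the bounded-range argument of [AG]. The use of very tall rectangles in Section 4 comes from [BDS] and [HSST1], and defining bad regions through their quenched probabilities is in the spirit of [CK]. All of these steps are proved in full below. We do not treat the extensions in [CSS, BSSS].

## 2. Notation and standard facts

For $\mathbf p=(p_e)$, let $P_{\mathbf p}$ be the product measure in which $e$ is open with probability $p_e$. We write $P_q$ when $p_e\equiv q$. The *averaged* measure
$$\mathbb P_{\rho,p,q}=\int P^\Lambda_{p,q}\,d\nu_\rho(\Lambda)$$
is translation invariant. Each $P^\Lambda_{p,q}$ is invariant under vertical translations. Distances $d(\cdot,\cdot)$ are in the sup norm.

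**Crossings.** Rectangles have integer corners and sides of length at least 3. Let $R^\circ$ be the set of interior vertices of a rectangle $R$. Let $H(R)$ be the event that the left and right sides of $R$ are joined by an open self-avoiding path whose vertices, except for its two ends, lie in $R^\circ$. Define $V(R)$ in the same way with the bottom and top sides. With this convention, crossing events of rectangles with disjoint interiors depend on disjoint sets of edges.

Clearly $H(I\times J)\subset H(I'\times J')$ if $I'\subset I$ and $J'\supset J$. Horizontal and vertical crossings of a rectangle must meet, so for overlapping intervals $I,I'$,
$$H(I\times J)\cap H(I'\times J)\cap V((I\cap I')\times J)\subset H((I\cup I')\times J). \tag{1}$$
The same statements hold with the coordinates exchanged.

Define the *block event*
$$B(w,h)=H([0,2w]\times[0,h])\cap V([0,w]\times[0,2h]),$$
and let $B_{i,j}=B_{i,j}(w,h)$ be its translate by $(iw,jh)$. By (1),
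$$
\begin{aligned}
B_{i,j}\cap\dots\cap B_{i+\ell-1,j}&\subset H\big([iw,(i+\ell)w]\times[jh,(j+1)h]\big),\\
B_{i,j}\cap\dots\cap B_{i,j+\ell-1}&\subset V\big([iw,(i+1)w]\times[jh,(j+\ell)h]\big).
\end{aligned}\tag{2}
$$

**Facts used without proof.** Besides Menger's theorem and planar duality, we use only the following, all found in [G, Chapters 2 and 11].

* If $A,A'$ are increasing events, then $P_{\mathbf p}(A)$ is nondecreasing in $\mathbf p$, and $P_{\mathbf p}(A\cap A')\ge P_{\mathbf p}(A)P_{\mathbf p}(A')$ (FKG).
* If they also depend on finitely many edges, then $P_{\mathbf p}(A\circ A')\le P_{\mathbf p}(A)P_{\mathbf p}(A')$, where $\circ$ denotes disjoint occurrence (BK). Moreover $\partial P_{\mathbf p}(A)/\partial p_e=P_{\mathbf p}(e\text{ is pivotal for }A)$ (Russo's formula).
* Let $\pi(r)$ be the $P_{1/2}$-probability that $0$ is connected to a vertex at distance at least $r$. Then $\pi(r)\to0$ as $r\to\infty$ (Harris's theorem).
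* There is $\alpha>0$, fixed from now on, such that (Russo–Seymour–Welsh and FKG)
$$P_{1/2}(B(n,n))\ge 2\alpha\qquad\text{for all }n\ge3. \tag{3}$$

## 3. Fresh columns square the failure probability

In this section $A_n$ denotes either $H([0,2n]\times[0,n])$ or $V([0,n]\times[0,2n])$. The same proofs apply to both. Let $R$ be the corresponding rectangle, let $E$ be the set of edges with an endpoint in $R^\circ$, and let $X$ be the number of edges pivotal for $A_n$.

**Lemma 1.** *If $p_e\ge1/2$ for all $e$, and $1\le N<n$, then*
$$P_{\mathbf p}(A_n^c,\ X<N)\le P_{\mathbf p}(A_n^c)^2+2N\,\pi(n/N-1).$$

*Proof.* We work in the dual graph, whose vertices are the centres of the unit faces of $R$. A dual edge is called open when the edge it crosses is closed, which has probability at most $1/2$. Let $S$ and $T$ be the two lines of dual vertices along the long sides of $R$, so that $d(S,T)=n-1$. Then $A_n^c$ is the event that an open dual path joins $S$ to $T$. On this event, $X$ counts the *bridges*, that is, the dual edges lying on every such path.

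If there is no bridge, Menger's theorem gives two edge-disjoint open paths from $S$ to $T$. Hence $P_{\mathbf p}(A_n^c,\,X=0)\le P_{\mathbf p}(A_n^c)^2$ by BK.

Otherwise, all self-avoiding open paths from $S$ to $T$ traverse the bridges in the same order and direction, say $x_1y_1,\dots,x_Xy_X$. Put $y_0=S$, $x_{X+1}=T$ and $r=n/N-1$. For $j\ge1$ let
$$D_j=A_n^c\cap\{X\ge j,\ d(y_j,x_{j+1})\ge r\}.$$
We claim that $P_{\mathbf p}(D_j)\le\pi(r)$.

Partition $A_n^c\cap\{X\ge j\}$ according to the $j$th bridge $xy$ and the set $C$ of vertices joined to $S$ by open paths avoiding that bridge. Each part has the form $W\cap U$, where

* $W$ is the event that $xy$ is open, that $C$ is the set of vertices joined to $S$ by open paths avoiding $xy$, and that exactly $j-1$ edges lie on all open paths from $S$ to $x$;
* $U$ is the event that an open path outside $C$ joins $y$ to $T$.

The event $W$ depends only on edges with an endpoint in $C$, and $U$ depends only on the other edges. Let $U'$ be the event that an open path outside $C$ joins $y$ to a vertex at distance at least $r$.

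On $W\cap U$, no single edge separates $y$ from $x_{j+1}$ in the open graph outside $C$, since such an edge would be a further bridge between them. So two edge-disjoint open paths outside $C$ join $y$ to $x_{j+1}$. If $j<X$, neither uses the next bridge or anything beyond it, so one of them can be continued to $T$ while remaining edge-disjoint from the other. Thus $D_j\cap W\cap U\subset W\cap(U\circ U')$. By independence and BK, this event has probability at most $P_{\mathbf p}(W\cap U)\,\pi(r)$. Summing over the parts proves the claim.

If $1\le X<N$, the $X+1\le N$ distances $d(y_j,x_{j+1})$, $0\le j\le X$, add up to at least $n-1-X\ge n-N$. So one of them is at least $r$. By the claim, the probability that this happens with some $j\ge1$ is at most $N\pi(r)$. Exchanging $S$ and $T$ turns the case $j=0$ into the case $j=X\ge1$, which gives the same bound. ∎

Now fix an integer $K\ge1$ and let $n\ge K+2$. For each $e\in E$ choose an endpoint $v_e\in R^\circ$, and let $Q_e$ be the subgraph induced on $R^\circ\cap(v_e+[-K,K]^2)$. It is a rectangular grid with at least $K+1$ vertices on each side. At most $M=4(2K+1)^2$ edges have an endpoint in it. Put
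$$G(\Lambda)=\{e\in E:\ Q_e\text{ contains an edge of }F(\Lambda)\}.$$
For every $e\in E$,
$$\nu_\rho\big(e\notin G(\Lambda)\big)\le(1-\rho)^K. \tag{4}$$

**Lemma 2.** *Let $\varepsilon>0$ and $s=\varepsilon/(M4^M)$. If $1/2\le p_e\le3/4-\varepsilon$ for all $e$, then for every $\Lambda$,*
$$P_{\mathbf p+\varepsilon\mathbf 1_{F(\Lambda)}}(A_n)\ \ge\ P_{\mathbf p+s\mathbf 1_{G(\Lambda)}}(A_n).$$

*Proof.* Consider any product measure with parameters in $[1/2,3/4]$, and let $I_e$ be the probability that $e$ is pivotal for $A_n$. We first show that
$$I_f\ge4^{-M}I_e\qquad\text{for every }e\in E\text{ and every edge }f\text{ of }Q_e. \tag{5}$$

Suppose that $e$ is pivotal in $\omega$. Open $e$ and take a crossing $\gamma$. It uses $e$, so it visits $v_e$ and a neighbour of $v_e$ in $R^\circ$. Hence the first vertex $a$ and the last vertex $b$ of $\gamma$ in $Q_e$ are distinct. Since $Q_e$ is 2-connected, Menger's theorem gives two vertex-disjoint paths in $Q_e$, possibly of length zero, joining $\{a,b\}$ to the endpoints of $f$. Open these two paths and $f$. Close every other edge with an endpoint in $Q_e$, except the edge by which $\gamma$ arrives at $a$ and the edge by which it leaves $b$.

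The new configuration has a crossing. If $f$ is then closed, the two paths become dead ends, so any crossing must avoid $Q_e$. Such a crossing would be open in $\omega$ and avoid $e$, which is impossible. Thus $f$ is pivotal in the new configuration. We changed only edges with an endpoint in $Q_e$, and every assignment of states to these edges has probability at least $4^{-M}$. Conditioning on the remaining edges proves (5).

Write $F=F(\Lambda)$ and $G=G(\Lambda)$. Each $f$ lies in $Q_e$ for at most $M$ edges $e$, so (5) gives $\sum_{e\in G}I_e\le M4^M\sum_{f\in F}I_f$. The parameters
$$\mathbf p(t)=\mathbf p+t\varepsilon\mathbf 1_F+(1-t)s\mathbf 1_G,\qquad 0\le t\le1,$$
lie in $[1/2,3/4]$. By Russo's formula,
$$\frac d{dt}P_{\mathbf p(t)}(A_n)=\varepsilon\sum_{f\in F}I_f-s\sum_{e\in G}I_e\ge0 .$$
Comparing $t=0$ with $t=1$ proves the lemma. ∎

The next lemma is the key step.

**Lemma 3.** *Fix $\rho,\varepsilon>0$. As $n\to\infty$, uniformly over $\mathbf p$ with $1/2\le p_e\le3/4-\varepsilon$,*
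$$\int P_{\mathbf p+\varepsilon\mathbf 1_{F(\Lambda)}}(A_n^c)\,d\nu_\rho(\Lambda)\le P_{\mathbf p}(A_n^c)^2+o(1).$$

*Proof.* Fix $K$ and $N$, and let $s$ be as in Lemma 2. Sample $\omega\sim P_{\mathbf p}$ and, independently, $\Lambda\sim\nu_\rho$. Obtain $\omega'$ from $\omega$ by opening each edge of $G(\Lambda)$ independently with probability $s$. Given $\Lambda$, the law of $\omega'$ is a product measure with parameters at most $\mathbf p+s\mathbf 1_{G(\Lambda)}$. By Lemma 2, the integral is at most the probability that $\omega'\notin A_n$.

Condition on a configuration $\omega\notin A_n$ with $X\ge N$, and choose $N$ of its pivotal edges. Opening any one of them produces $A_n$. Since $\Lambda$ is independent of $\omega$, (4) and Markov's inequality show that at least $N/2$ of these edges lie in $G(\Lambda)$, except with probability at most $2(1-\rho)^K$. When they do, the probability that none is opened is at most $(1-s)^{N/2}$.

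Together with Lemma 1, this bounds the integral by
$$P_{\mathbf p}(A_n^c)^2+2(1-\rho)^K+(1-s)^{N/2}+2N\pi(n/N-1).$$
The three error terms do not depend on $\mathbf p$. They can be made arbitrarily small by choosing first $K$ (which fixes $s$), then $N$, and then $n$ large. ∎

**Proposition 4.** *For all $\rho\in(0,1]$ and $\varepsilon\in(0,1/4]$,*
$$\lim_{n\to\infty}\mathbb P_{\rho,\,1/2+\varepsilon,\,1/2}(B(n,n))=1.$$

*Proof.* Let $\phi(\rho,\varepsilon)=\limsup_n\mathbb P_{\rho,1/2+\varepsilon,1/2}(A_n^c)$. It suffices to show that $\phi=0$ for both choices of $A_n$.

Let $\Lambda_1,\Lambda_2$ be independent with law $\nu_{\rho/2}$. They can be coupled with $\Lambda\sim\nu_\rho$ so that $\Lambda_1\cup\Lambda_2\subset\Lambda$. With $\mathbf p=\frac12+\frac\varepsilon2\mathbf 1_{F(\Lambda_1)}$, we then have
$$\mathbf p+\tfrac\varepsilon2\mathbf 1_{F(\Lambda_2)}\le\tfrac12+\varepsilon\mathbf 1_{F(\Lambda)}.$$
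Condition on $\Lambda_1$ and apply Lemma 3 to $\Lambda_2$, with parameters $\rho/2$ and $\varepsilon/2$. By (3) and monotonicity, $P_{\mathbf p}(A_n^c)^2\le(1-\alpha)P_{\mathbf p}(A_n^c)$. Averaging over $\Lambda_1$ and letting $n\to\infty$ gives
$$\phi(\rho,\varepsilon)\le(1-\alpha)\,\phi(\rho/2,\varepsilon/2).$$
The constant $\alpha$ does not depend on $\rho$ or $\varepsilon$. Iterating, $\phi(\rho,\varepsilon)\le(1-\alpha)^k$ for every $k$. ∎

## 4. From one scale to infinity

Fix a multiple $m_0$ of 10 so large that
$$m^{-21}+(4+2\alpha^{-12m})\,m^{-m/10}\le m^{-20}\qquad\text{for all }m\ge m_0. \tag{6}$$
This is possible because $m^{m/10}$ grows faster than any exponential. Note that $m_0$ is an absolute constant. For given $\rho$ and $q\le p$, write
$$u(w,h)=\mathbb P_{\rho,p,q}\big(B(w,h)^c\big).$$

**Lemma 5.** *Let $q\le p$ and $n\ge3$, and suppose that $P_q(B(n,n))\ge\alpha$. Let $m\ge m_0$ be a multiple of 10, let $w\le mn$ be a positive multiple of $n$, and let $h\ge n$. If $u(w,h)\le m^{-10}$, then $u(mw,h')\le m^{-20}$ for some $h'\ge h$.*

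*Proof.* Put $r=m/5$, $L=m^{m/10}$ and $h'=Lrh$. Write $B_{i,j}=B_{i,j}(w,h)$.

*Step 1: the environment.* The probability $P^\Lambda_{p,q}(B_{i,j}^c)$ does not depend on $j$. Call $i$ *bad* if it exceeds $m^{-2}$, and *good* otherwise. By Markov's inequality, $i$ is bad with probability at most $m^{-8}$. This event depends only on $\Lambda\cap(iw,(i+2)w)$, so these events are independent for indices of the same parity. Among any five indices, three have the same parity. Hence the probability that $\{0,\dots,2m-1\}$ contains five or more bad indices is at most
$$2\binom m3m^{-24}\le m^{-21}.$$
Fix $\Lambda$ with at most four bad indices in this range. In Steps 2 and 3, probabilities refer to the product measure $P^\Lambda_{p,q}$.

*Step 2: the vertical crossing.* Split $\{0,\dots,m-1\}$ into five groups of $r$ consecutive indices. One group, say $\{i_0,\dots,i_0+r-1\}$, contains only good indices. Let $I=[i_0w,(i_0+r)w]$. For an integer $t$, consider the events
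$$V\big(I\times[trh,(t+2)rh]\big)\qquad\text{and}\qquad H\big(I\times[trh,(t+1)rh]\big). \tag{7}$$

The first rectangle consists of $r$ columns of width $w$. By (2) and a union bound, each column fails to be crossed vertically with probability at most $2rm^{-2}\le1/m$. The columns are independent, so the first event fails with probability at most $m^{-r}=L^{-2}$. The second rectangle consists of $r$ rows of height $h$, and the same argument gives the same bound.

If both events in (7) occur for all $0\le t<2L$, then gluing as in (1) gives $V(I\times[0,2h'])$. Since $I\subset[0,mw]$, the event $V([0,mw]\times[0,2h'])$ fails with probability at most $4L\cdot L^{-2}=4/L$.

*Step 3: the horizontal crossing.* Fix $j$ and let $J=[jh,(j+1)h]$. Consider the following increasing events:

* $B_{i,j}$, for each good $i\in\{0,\dots,2m-1\}$;
* $H([(a-1)w,(b+2)w]\times J)$, for each maximal run $a,\dots,b$ of bad indices in $\{0,\dots,2m-1\}$.

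Together they imply $H([0,2mw]\times J)$, by (1). Indeed, consecutive good blocks are glued as in (2). The crossing over a bad run is glued to its neighbours, where these exist, by the vertical crossings in $B_{a-1,j}$ and $B_{b+1,j}$.

The events of the first kind all occur with probability at least $1-2m\cdot m^{-2}\ge1/2$. For the second kind, note that any rectangle of width $\ell n$ and height at least $n$ is crossed horizontally with probability at least $\alpha^\ell$. This follows by comparing with $P_q$ and applying (2) and FKG to $\ell$ translates of $B(n,n)$. There are at most four bad indices, so the rectangles of the second kind have total width at most $12w\le12mn$. By FKG,
$$P^\Lambda_{p,q}\big(H([0,2mw]\times J)\big)\ge\beta:=\tfrac12\alpha^{12m}.$$
The rows $j=0,\dots,L-1$ are independent. So $H([0,2mw]\times[0,h'])$ fails with probability at most $(1-\beta)^L\le1/(\beta L)$.

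Adding the bounds from the three steps and using (6),
$$u(mw,h')\le m^{-21}+\frac{4+2\alpha^{-12m}}{L}\le m^{-20}.\qquad∎$$

## 5. Proof of the theorem

By monotonicity we may assume $\varepsilon\le1/4$. Let $p=1/2+\varepsilon$. By (3) and Proposition 4, there is $n\ge3$ such that, at $q=1/2$,
$$P_q(B(n,n))>\alpha\qquad\text{and}\qquad\mathbb P_{\rho,p,q}\big(B(n,n)^c\big)<m_0^{-10}.$$
Both probabilities are polynomials in $q$. So both inequalities still hold at $q=1/2-\delta$ for some $\delta=\delta(\varepsilon,\rho)\in(0,1/2)$. Fix this $q$.

Set $w_0=h_0=n$, $m_{k+1}=m_k^2$ and $w_{k+1}=m_kw_k$. By induction, $w_k$ is a multiple of $n$ and $w_k\le m_kn$. Applying Lemma 5 repeatedly gives heights $h_0\le h_1\le\cdots$ such that
$$u(w_k,h_k)\le m_k^{-10}\qquad\text{for all }k\ge0.$$
The event $\bigcap_{0\le i<m_k}B_{i,0}(w_k,h_k)$ therefore fails with $\mathbb P_{\rho,p,q}$-probability at most $m_k^{-9}$. By Borel–Cantelli, it almost surely occurs for all large $k$.

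On this event there are a vertical crossing $\sigma_k$ of $[0,w_k]\times[0,h_k]$ and, by (2), a horizontal crossing $\gamma_k$ of $[0,w_{k+1}]\times[0,h_k]$. For all large $k$, the path $\gamma_k$ meets both $\sigma_k$ and $\sigma_{k+1}$. Hence there is $\mathbb P_{\rho,p,q}$-almost surely an infinite open cluster.

By Fubini's theorem, for $\nu_\rho$-almost every $\Lambda$ there is a vertex $x$ with $P^\Lambda_{p,q}(x\leftrightarrow\infty)>0$. A fixed path from $0$ to $x$ is open with positive probability, so FKG gives $P^\Lambda_{p,q}(0\leftrightarrow\infty)>0$. ∎
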